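\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\LL}{LL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\sa}{\mathsf a}
\newcommand{\sA}{\mathsf A}
\newcommand{\sk}{\mathsf c}

\begin{document}
\title[Noncrossing partitions and real morsifications]{Noncrossing partitions, flags and real morsifications of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify and count the connected components of the space of strictly Morse perturbations of every real simple singularity. This extends the enumerations of Arnold and Barannikov from type $A$ to types $D$ and $E$. The components are indexed by certain chains of noncrossing partitions. Those where all critical points are real are equinumerous with the orbits of the Coxeter group on complete flags of its reflection arrangement that are fixed by the real structure. We obtain closed formulas for all real forms of $D_n$, and we find $135$, $1116$ and $5680$ components for $E_6$, $E_7$ and $E_8$.
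\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real simple singularity of type $A_n$, $D_n$ or $E_n$, and let $F_y$, $y\in\R^{n-1}$, be its versal deformation without constant term. For most $y$ the function $F_y$ is \emph{strictly Morse}, meaning that it has $n$ distinct complex critical values. The other parameters form the real bifurcation diagram of $f$, and we call \emph{chambers} the connected components of its complement. The number $r$ of real critical points is constant on a chamber. When $r=n$ one says that $F_y$ is an \emph{M-morsification}. In this paper we determine the chambers and their number, for every $f$ and every $r$.

The counting problem goes back to Arnold \cite{arnold91,arnold92}. He showed that the M-morsifications of $A_n$ form $\sa_n$ chambers, where
\[
 \sA(z)=\sum_{n\ge0}\sa_n\frac{z^n}{n!}=\sec z+\tan z
\]
is the generating function of alternating permutations, or \emph{snakes}. He also treated the boundary singularities $B_n$. Barannikov \cite{barannikov} dealt with the remaining chambers of $A_n$. In types $D$ and $E$, coarser classifications are known: the components of the complement of the discriminant are described in \cite{looijenga78,vassiliev1}, and those of the complement of the caustic in \cite{vassiliev2}. Vassiliev's work uses a program which lists the topological types of perturbations of a given singularity, and such lists contain related numerical data for individual cases. To our knowledge there was no formula for the number of chambers in the series $D_n$, even for M-morsifications, and no enumeration valid in all types.

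The numbers $\sa_n$ have another extension to finite Coxeter groups, of a different origin. Stanley \cite{stanley} proved that they count the orbits of the symmetric group on maximal chains of set partitions. Josuat-Vergès \cite{josuat} then computed, for each finite Coxeter group $W$, the number of $W$-orbits on complete flags of the reflection arrangement. We prove, without using the classification, that this is the answer to Arnold's problem. The chambers of M-morsifications are equinumerous with the orbits of flags fixed by the real structure of $f$ (Corollary~\ref{cor_M}), and the last condition is vacuous except for one real form of $D_{2k}$. For general $r$ we give a bijection between the chambers and some chains of noncrossing partitions, which we again call snakes (Theorem~\ref{thm_chambers}), and we count these chains (Theorem~\ref{thm_numbers}).

Our starting point is the description of the fibres of the Lyashko--Looijenga map by factorizations of a Coxeter element \cite{looijenga74,bessis15}. Real points are detected by following an involution along the real axis, as is usual for real Hurwitz numbers, see e.g.\ \cite{gpmr}. Chains of noncrossing partitions are commonly counted by rotating them with the Coxeter element \cite{reading}, but rotation does not preserve reality. We use instead two symmetries whose product is this rotation, and count their fixed points together. The resulting recursion ends at the functions without real critical points. These correspond to the fixed points of the bipartite complement of Biane and Josuat-Vergès \cite{bjv}, or of a twisted version of it, and we identify them with isotropic subspaces of a quadratic form.

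Section~\ref{sec_prelim} contains the facts we need on reflection groups. Snakes are defined in Section~\ref{sec_snakes}, where we prove the recursion and the relation with flags. Section~\ref{sec_zero} provides the initial values of the recursion. In Section~\ref{sec_LL} we show that snakes index the chambers, and in Section~\ref{sec_numbers} we carry out the enumeration.

\section{Reflection groups and noncrossing partitions}\label{sec_prelim}

\subsection{Roots and diagram automorphisms}
Let $V$ be a Euclidean space of dimension $n$ and $W\subset O(V)$ a finite reflection group of rank $n$, with set of reflections $T$, simple system $S$ and longest element $w_0$. We normalize all roots by $(\alpha,\alpha)=2$, so that the reflection $t_\alpha$ is $x\mapsto x-(x,\alpha)\alpha$. The set of roots is $\Phi$, the simple roots are the $\alpha_s$, and $(\omega_s)_{s\in S}$ is the dual basis. The orbits $W\omega_s$ are disjoint, and the stabilizer of $\omega_s$ is the subgroup $W_{\langle s\rangle}$ generated by $S\setminus\{s\}$. A parabolic subgroup is always regarded as a reflection group acting on the span of its roots.

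A \emph{diagram automorphism} is an element $\gamma\in O(V)$ which permutes the simple roots. Each coset of $W$ in its normalizer in $O(V)$ contains exactly one of them. We write $\gamma^*=-w_0\gamma$ for the one lying in $-\gamma W$, and $S^\gamma$ for the set of $s\in S$ fixed by $\gamma$. In type $D_n$ we denote by $\delta$ the exchange of the two nodes of the fork. Thus $1^*=\delta$ for $n$ odd and $1^*=1$ for $n$ even. In the other irreducible simply laced types, the only diagram automorphisms are $1$ and $1^*$.

\subsection{Noncrossing partitions}
We refer to \cite{bessis03,bradywatt,carter} for the following facts. The absolute length $\ell_T(w)$ is the least number of reflections with product $w$. It equals the dimension of $\Mov(w)=(1-w)V$, and this space is spanned by the roots of any minimal factorization of $w$ into reflections. The absolute order is defined by $v\le w$ if $\ell_T(v)+\ell_T(v^{-1}w)=\ell_T(w)$. One has $t_\alpha\le w$ if and only if $\alpha\in\Mov(w)$. These reflections generate a parabolic subgroup $\Gamma(w)$.

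A Coxeter element $c$ is a conjugate of a product of all simple reflections. The interval $NC(W,c)=\{w\,|\,w\le c\}$ is a lattice, whose cardinality we denote by $\Cat(W)$. The map $\Mov$ is injective and increasing on this lattice, and the Kreweras complement $K(w)=w^{-1}c$ is an anti-automorphism of it. Each $w\le c$ is a Coxeter element of $\Gamma(w)$, and the Hurwitz action of the braid group on the minimal factorizations of $w$ is transitive.

Suppose that $W$ is irreducible, with Coxeter number $h$. Then $\#\Phi=nh$. The Coxeter elements are the elements having a regular eigenvector with eigenvalue $e^{2i\pi/h}$. The centralizer of $c$ is $\langle c\rangle$, and this group acts freely on $\Phi$, see \cite{springer}.

\subsection{Orbits of a Coxeter element}
Put $\mu=(1-c)^{-1}$. The next lemma is essentially due to Steinberg \cite{steinberg}, see also \cite{bradywatt}. The roots $\beta_i$ in it are those of the reflections $t$ such that $tc$ is below $c$ in the Bruhat order. As observed in \cite[Section~3]{bjv}, $\Gamma(tc)$ is then a standard parabolic subgroup.

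\begin{lemm}\label{lem_mu}
Let $W$ be irreducible, $c=s_1\cdots s_n$ and $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$.
\begin{enumerate}
\item For $\alpha\in\Phi$ one has $t_\alpha\mu(\alpha)=c\mu(\alpha)$, and $\Gamma(t_\alpha c)$ is the stabilizer of $\mu(\alpha)$.
\item One has $\mu(\beta_i)=\omega_{s_i}$. The orbits of $c$ on $\Phi$ are the $n$ sets
\[
 \mathcal O_s=\{\alpha\in\Phi\,|\,\mu(\alpha)\in W\omega_s\},\qquad s\in S.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The vectors $\mu(\alpha)$ and $c\mu(\alpha)=\mu(\alpha)-\alpha$ have the same norm, hence $(\mu(\alpha),\alpha)=1$ and $t_\alpha\mu(\alpha)=c\mu(\alpha)$. As $\ell_T(t_\alpha c)=n-1$, the fixed space of $t_\alpha c$ is the line spanned by $\mu(\alpha)$. This proves (1).

We have $c\omega_{s_i}=s_1\cdots s_i\omega_{s_i}=\omega_{s_i}-\beta_i$, that is $\mu(\beta_i)=\omega_{s_i}$. So $\mathcal O_{s_i}$ contains the orbit of $\beta_i$, which has $h$ elements. The sets $\mathcal O_s$ are disjoint and $\#\Phi=nh$, which gives (2).
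\end{proof}

In what follows an involution is allowed to be the identity.

\begin{lemm}\label{lem_two}
Let $a,b$ be involutions of a finite set and $\mathcal O$ an orbit of $ab$. The number of fixed points of $a$ in $\mathcal O$, plus the number of fixed points of $b$ in $\mathcal O$, is $2$ if $a\mathcal O=\mathcal O$ and $0$ otherwise.
\end{lemm}

\begin{proof}
Since $a$ and $b$ conjugate $ab$ to its inverse, they permute the orbits of $ab$, and they do so in the same way. This settles the second case. In the first one, identify $\mathcal O$ with $\Z/m\Z$ so that $ab$ is $i\mapsto i+1$. Then $a(i)=l-i$ and $b(i)=l-1-i$ for some $l$. The equations $2i=l$ and $2i=l-1$ have one solution each if $m$ is odd. If $m$ is even, one of them has two solutions and the other has none.
\end{proof}

\section{Snakes}\label{sec_snakes}

\subsection{Definition and examples}

\begin{defi}
A \emph{real pair} for $W$ is a pair $(\sigma,\tau)$ of involutions in $O(V)$ normalizing $W$, such that $c=\sigma\tau$ is a Coxeter element of $W$. Its \emph{type} is the diagram automorphism in $\sigma W=\tau W$.
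\end{defi}

For instance, split $S$ into two sets $S_+,S_-$ of pairwise commuting reflections, with products $c_+,c_-$. Then $(c_+,c_-)$ is a real pair of type $1$. For $D_n$, the pair $(\delta c_+,\delta c_-)$ has type $\delta$.

\begin{defi}\label{def_snake}
A \emph{snake of length $r$} for $(\sigma,\tau)$ is a sequence $(t_1,\dots,t_r;w)$, with $t_i\in T$ and $w\in W$, such that, putting $\sigma_i=\sigma t_1\cdots t_i$:
\begin{enumerate}
\item $t_i$ commutes with $\sigma_{i-1}$ for $1\le i\le r$,
\item $\tau=w^{-1}\sigma_rw$,
\item $r+2\ell_T(w)=n$.
\end{enumerate}
The number of these snakes is denoted by $N_r(\sigma,\tau)$.
\end{defi}

Condition (1) says that all the $\sigma_i$ are involutions. Condition (2) then reads
\begin{equation}\label{eq_fact}
 c=t_1\cdots t_r\cdot(\sigma_rw^{-1}\sigma_r)\cdot w,
\end{equation}
and (3) says that the absolute lengths add up in this product. A snake is thus a particular chain in $NC(W,c)$.

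Consider the pair $(c_+,c_-)$. Any ordering of $S$ in which each element of $S_+$ precedes its neighbours in the diagram is a snake of length $n$, with $w=1$. In type $A_n$ these orderings are the alternating permutations, and we shall see that there is no other snake of length $n$. In type $D_4$, with $S_+$ the central node, we get $6$ snakes in this way. There are $6$ more, each starting with one of the three reflections whose root is orthogonal to the central one.

\subsection{Symmetries and products}

\begin{lemm}\label{lem_sym}
One has $N_r(\sigma,\tau)=N_r(-\sigma,-\tau)=N_r(\tau,\sigma)=N_r(\tau,\tau c)$.
\end{lemm}

\begin{proof}
The pairs $(\sigma,\tau)$ and $(-\sigma,-\tau)$ have the same snakes. If $(t_1,\dots,t_r;w)$ is a snake for $(\sigma,\tau)$, then $(w^{-1}t_rw,\dots,w^{-1}t_1w;w^{-1})$ is a snake for $(\tau,\sigma)$, its successive involutions being the $w^{-1}\sigma_{r-i}w$. Performing this operation twice gives back the original snake. Finally, conjugation by $\tau$ takes $(\tau,\sigma)$ to $(\tau,\tau c)$.
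\end{proof}

\begin{prop}\label{prop_prod}
The number $N_r(\sigma,\tau)$ depends only on $W$ and on the type $\gamma$ of the pair. Denote it by $N_r(W,\gamma)$ and put
\[
 \bN(W,\gamma)=\sum_rN_r(W,\gamma)\frac{z^r}{r!}.
\]
\begin{enumerate}
\item If $W=W'\times W''$ and $\gamma$ preserves both factors, then $\bN(W,\gamma)$ is the product $\bN(W',\gamma)\,\bN(W'',\gamma)$.
\item If $W$ consists of two irreducible components, isomorphic to $P$ and exchanged by $\gamma$, then $\bN(W,\gamma)=\Cat(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $W$ is irreducible, and let $(\sigma',\tau')$ be another real pair of type $\gamma$. After conjugating it by an element of $W$ we have $\sigma'\tau'=c$. Then $\sigma\sigma'$ lies in $W$ and commutes with $c$, so $\sigma'=\sigma c^j$ for some $j$. Since $c^{-1}\sigma c=\sigma c^2$, the pair $(\sigma',\tau')$ is conjugate to $(\sigma,\tau)$ or to $(\tau,\tau c)$, and Lemma~\ref{lem_sym} applies.

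The general case follows once (1) and (2) are proved for an arbitrary real pair. In (1), the first two conditions of Definition~\ref{def_snake} can be tested on each factor. By \eqref{eq_fact} they imply the inequality $\ge$ in the third condition for each factor, so this condition splits as well. A snake for $W$ is therefore a shuffle of snakes for $W'$ and $W''$.

In (2), no reflection commutes with $\sigma$, so $r=0$. Write $c=c_1c_2$ and $w=w_1w_2$ according to the two components. Since $c_2=\sigma c_1^{-1}\sigma$, Equation~\eqref{eq_fact} is equivalent to $c_1=(\sigma w_2^{-1}\sigma)w_1$. The length condition says that the absolute lengths add up in this product. So $w_1$ is any element of $NC(P,c_1)$, and it determines $w_2$.
\end{proof}

By Lemma~\ref{lem_sym} we have $\bN(W,\gamma)=\bN(W,\gamma^*)$. We omit $\gamma$ from the notation when $\gamma=1$.

\subsection{The recursion}

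\begin{theo}\label{thm_rec}
If $W$ is irreducible and $r\ge1$, then
\begin{equation}\label{eq_rec}
 2N_r(W,\gamma)=\sum_{s\in S^\gamma}N_{r-1}(W_{\langle s\rangle},\gamma)+\sum_{s\in S^{\gamma^*}}N_{r-1}(W_{\langle s\rangle},\gamma^*).
\end{equation}
\end{theo}

\begin{proof}
Let $(\sigma,\tau)$ be a real pair of type $\gamma$. Up to conjugation we may assume that $c=s_1\cdots s_n$.

Let $t$ be a reflection commuting with $\sigma$. The involutions $\sigma t$ and $\tau$ have product $tc$. Hence they normalize $\Gamma(tc)$, they agree on the line fixed by $tc$, and they restrict to a real pair for $\Gamma(tc)$. If $(t,t_2,\dots,t_r;w)$ is a snake, then $t_2,\dots,t_r$ and $w$ lie in $\Gamma(tc)$ by \eqref{eq_fact}. Deleting $t$ is thus a bijection from the snakes starting with $t$ to the snakes of length $r-1$ for this restricted pair.

The reflection $t_\alpha$ commutes with $\sigma$ if and only if $\sigma\alpha=\pm\alpha$. Let $\Sigma(\sigma,\tau)$ be the number of snakes of length $r$ whose first reflection $t_\alpha$ satisfies $\sigma\alpha=-\alpha$. Then $N_r(\sigma,\tau)=\Sigma(\sigma,\tau)+\Sigma(-\sigma,-\tau)$, and Lemma~\ref{lem_sym} gives
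\[
 2N_r(W,\gamma)=\big[\Sigma(\sigma,\tau)+\Sigma(\tau,\tau c)\big]+\big[\Sigma(-\sigma,-\tau)+\Sigma(-\tau,-\tau c)\big].
\]
As $(-\sigma,-\tau)$ has type $\gamma^*$, it suffices to identify the first bracket with the first sum in \eqref{eq_rec}.

Let $g$ be $\sigma$ or $\tau$. From $gcg=c^{-1}$ we get $g\mu=-c\mu g$. So, by Lemma~\ref{lem_mu},
\[
 gt_\alpha\,\mu(\alpha)=gc\,\mu(\alpha)=c^{-1}g\,\mu(\alpha)=\mu(-g\alpha)\qquad(\alpha\in\Phi).
\]
Since $gt_\alpha\in\gamma W$, this shows that $-g$ maps $\mathcal O_s$ onto $\mathcal O_{\gamma(s)}$. Apply Lemma~\ref{lem_two} to the involutions $-\sigma$ and $-\tau$ of $\Phi$, whose product is $c$. We find that the number of choices of $g\in\{\sigma,\tau\}$ and $\alpha\in\mathcal O_s$ with $g\alpha=-\alpha$ is $2$ if $s\in S^\gamma$, and $0$ otherwise.

For such a choice, write $\mu(\alpha)=c^j\omega_s$. Then $c^{-j}\Gamma(t_\alpha c)c^j=W_{\langle s\rangle}$. The element $c^{-j}gt_\alpha c^j$ belongs to $\gamma W$ and fixes $\omega_s$, so it belongs to $\gamma W_{\langle s\rangle}$. Hence $(g,gc)$ has $N_{r-1}(W_{\langle s\rangle},\gamma)$ snakes of length $r$ starting with $t_\alpha$. Summing over all choices of $g$ and $\alpha$, we obtain twice the first sum in \eqref{eq_rec}. We also obtain twice the first bracket, because each reflection has two roots.
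\end{proof}

\subsection{Snakes and flags}
A \emph{complete flag} is a chain $X_0\subset X_1\subset\dots\subset X_n=V$ of intersections of reflecting hyperplanes, with $\dim X_i=i$. Let $\mathcal F(W)$ be the set of $W$-orbits of complete flags. The normalizer of $W$ acts on it, and we denote by $\mathcal F(W)^\gamma$ the set of orbits fixed by $\gamma$. Since $-1$ fixes every flag, $1^*$ acts trivially.

\begin{theo}\label{thm_flags}
For every finite reflection group $W$ of rank $n$ and every real pair of type $\gamma$, one has $N_n(W,\gamma)=\#\mathcal F(W)^\gamma$.
\end{theo}

\begin{proof}
We use induction on $n$, both sides being $1$ for $n=0$.

An orbit of flags for a product is a shuffle of orbits of flags for the factors. If $\gamma$ moves an irreducible component, it fixes no shuffle, and $N_n(W,\gamma)=0$ by Proposition~\ref{prop_prod}. Otherwise both sides obey the same product rule. So we may assume that $W$ is irreducible.

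Consider the $W$-orbits of complete flags endowed with a half-line of $X_1$. Such a half-line is conjugate to $\R_+\omega_s$ for a unique $s$, so these orbits form the disjoint union of the sets $\mathcal F(W_{\langle s\rangle})$. The involutions $\gamma$ and $\gamma^*$ act on this union. Their product acts as $-1$, which reverses the half-line, so the orbits of the product are the elements of $\mathcal F(W)$. Lemma~\ref{lem_two} now gives
\[
 2\,\#\mathcal F(W)^\gamma=\sum_{s\in S^\gamma}\#\mathcal F(W_{\langle s\rangle})^\gamma+\sum_{s\in S^{\gamma^*}}\#\mathcal F(W_{\langle s\rangle})^{\gamma^*},
\]
and we conclude by comparing with \eqref{eq_rec}.
\end{proof}

\section{Snakes of length zero}\label{sec_zero}

It remains to find $N_0(W,\gamma)$. This number is zero in odd rank, so we let $n=2k$. The map $w\mapsto\tilde w=\sigma w^{-1}\sigma$ is an automorphism of $NC(W,c)$, and the snakes of length zero are the $w\le c$ such that $w=K(\tilde w)$. For the pair $(c_+,c_-)$ this equation is $w=c_+wc_-$. We are then counting the fixed points of the bipartite complement of \cite[Section~3]{bjv}.

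\subsection{A quadratic form}
Define two bilinear forms by
\[
 E(x,y)=(\mu(x),y),\qquad B(x,y)=E(\sigma x,y)=\big((\sigma-\tau)^{-1}x,y\big).
\]
The form $B$ is symmetric and nondegenerate. Since $(1-c)^{-1}+(1-c^{-1})^{-1}=1$, we have $E(x,y)+E(y,x)=(x,y)$. We call \emph{Lagrangian} a subspace of dimension $k$ on which $B$ vanishes.

\begin{prop}\label{prop_lag}
Let $W$ be irreducible. The map $\Mov$ is a bijection from the snakes of length zero to the Lagrangian subspaces spanned by roots.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_mu}, two roots satisfy $E(\alpha,\beta)=0$ if and only if $t_\beta\le K(t_\alpha)$. Note also that $\Mov(\tilde w)=\sigma\Mov(w)$.

Suppose that $w=K(\tilde w)$. For roots $\alpha,\beta\in\Mov(w)$ we have $t_\beta\le K(\tilde w)\le K(t_{\sigma\alpha})$, so $B(\alpha,\beta)=0$. Hence $\Mov(w)$ is Lagrangian.

Conversely, let $M$ be a Lagrangian subspace spanned by roots, and let $w$ be the join in $NC(W,c)$ of the $t_\alpha$ with $\alpha\in M\cap\Phi$. Then $\tilde w$ is the join of the $t_{\sigma\alpha}$. Since $t_\beta\le K(t_{\sigma\alpha})$ for all roots $\alpha,\beta\in M$, we get $w\le K(\tilde w)$, and so $2\ell_T(w)\le n$. But $\Mov(w)$ contains $M$. Therefore $\Mov(w)=M$ and $w=K(\tilde w)$. Injectivity was recalled in Section~\ref{sec_prelim}.
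\end{proof}

Take the pair $(c_+,c_-)$ and write $x=\sum x_s\alpha_s$. Lemma~\ref{lem_mu} gives $\mu(\alpha_s)=\omega_s$ for $s\in S_+$, and $\mu(c_+\alpha_s)=\omega_s$ for $s\in S_-$. Consequently
\begin{equation}\label{eq_B}
 B(x,y)=\sum_{s\in S_-}x_sy_s-\sum_{s\in S_+}x_sy_s.
\end{equation}
For the pair $(\delta c_+,\delta c_-)$, one has to replace $x$ by $\delta x$ in the right hand side.

\subsection{Types $A$ and $D$}
Let $\sk_k=\frac1{k+1}\binom{2k}k$ be the Catalan number.

\begin{prop}\label{prop_AD}
One has $N_0(A_{2k})=\sk_k$, $N_0(D_{2k})=0$ and $N_0(D_{2k},\delta)=2\sk_{k-1}$.
\end{prop}

\begin{proof}
In type $A_{2k}$ the form is $\pm\sum(-1)^ix_iy_i$, and the coordinate vector of the root $e_a-e_b$, $a<b$, is the indicator of $\{a,\dots,b-1\}$. This root is isotropic if and only if $a\equiv b \pmod 2$. Two isotropic roots fail to be $B$-orthogonal exactly when their indices have opposite parities and interlace.

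An isotropic subspace spanned by roots is thus given by a partition of the set $\{1,\dots,2k+1\}$ into even blocks and odd blocks, such that no even block crosses an odd one. It is Lagrangian when there are $k+1$ blocks. In that case two blocks of the same parity cannot cross either, since merging them would give a larger isotropic subspace. Now a noncrossing partition of the $k$ even points into $j$ blocks separates the odd points into $k+1-j$ regions, and these regions must be the odd blocks. This gives $\sk_k$ Lagrangian subspaces.

In type $D_{2k}$ we have $\#S_+\ne\#S_-$, so the form \eqref{eq_B} has no Lagrangian subspace.

Consider finally $(D_n,\delta)$ with $n=2k\ge4$. Take $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_{n-1}+e_n$. Up to sign,
\[
 B(x,y)=\sum_{i\le n-2}(-1)^ix_iy_i-x_{n-1}y_n-x_ny_{n-1}.
\]
Let $U$ be the span of $\alpha_1,\dots,\alpha_{n-2}$. It carries the form of type $A_{2k-2}$, and $\alpha_{n-1},\alpha_n$ are isotropic and $B$-orthogonal to $U$. For $\alpha=e_a+e_b$ with $a<b<n$, the value $B(\alpha,\alpha)$ is congruent to $1$, $2$ or $3$ modulo $4$. The root $e_a\pm e_n$ is isotropic only for $a$ odd, and $B(e_a+e_n,e_b-e_n)=-1$ for $a,b$ odd.

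Let $M$ be Lagrangian and spanned by roots. An isotropic subspace of $U$ has dimension at most $k-1$, so $M$ contains some roots $e_a\pm e_n$, all with the same sign. Their differences are roots in $U$. Hence $M\cap U$ is spanned by roots and is Lagrangian in $U$. Write one of these roots as $(e_a-e_{n-1})+\alpha$ with $\alpha\in\{\alpha_{n-1},\alpha_n\}$. Then $e_a-e_{n-1}$ is $B$-orthogonal to $M\cap U$, so it belongs to $M\cap U$, and $M=(M\cap U)\oplus\R\alpha$. Conversely all the $2\sk_{k-1}$ subspaces of this form are Lagrangian. For $k=1$ the formula is Proposition~\ref{prop_prod}(2).
\end{proof}

\subsection{Types $E_6$ and $E_8$}
Here $\#S_+=\#S_-=k$. Write $i\sim j$ for adjacent nodes of the diagram. For a bijection $\pi:S_+\to S_-$, let $M_\pi$ be the span of the vectors $m_i=\alpha_i+\alpha_{\pi(i)}$, $i\in S_+$. It is Lagrangian by \eqref{eq_B}. Put
\[
 d(\pi)=\Big|\det\big(2\,[i=j]-[j\sim\pi(i)]\big)_{i,j\in S_+}\Big|,
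\]
where a bracket is $1$ if the condition holds and $0$ otherwise.

\begin{lemm}\label{lem_perm}
The Lagrangian subspaces spanned by roots are the $M_\pi$ with $d(\pi)=1$.
\end{lemm}

\begin{proof}
Let $Q$ and $P$ be the root and weight lattices. We have
\begin{equation}\label{eq_m}
 m_i-c_+m_i=2\alpha_i-\sum_{j\sim\pi(i)}\alpha_j.
\end{equation}

Let $w$ be a snake of length zero, $M=\Mov(w)$ and $M_\Z=M\cap Q$. The roots $\beta_i=(1-c)\omega_{s_i}$ form a basis of $Q$, and $1-c=(1-\tilde w)w+(1-w)$. Therefore
\[
 Q=(1-c)P=c_+M_\Z+M_\Z.
\]
As $c_+$ does not change the coordinates indexed by $S_-$, the projection $M_\Z\to\Z^{S_-}$ is onto. The same argument, applied to the snake $w^{-1}$ for $(c_-,c_+)$, shows that $M_\Z\to\Z^{S_+}$ is onto.

By \eqref{eq_B}, $M$ is the graph of an isometry $\R^{S_+}\to\R^{S_-}$, and we have just seen that this isometry maps $\Z^{S_+}$ onto $\Z^{S_-}$. It is thus a signed permutation. All signs are positive, because $M$ is spanned by positive roots. So $M=M_\pi$ for some $\pi$. By \eqref{eq_m}, the equality $Q=M_\Z+c_+M_\Z$ means that $d(\pi)=1$.

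Conversely, let $M=M_\pi$ with $d(\pi)=1$. By \eqref{eq_B} and \eqref{eq_m},
\[
 E(m_i,m_j)=B(c_+m_i-m_i,m_j)=2\,[i=j]-[j\sim\pi(i)],
\]
so $E$ is unimodular on $M_\Z$. Define a linear map $m:V\to M$ by $E(m(x),y)=(x,y)$ for all $y\in M$. It is surjective, and $m(P)\subset M_\Z$. The map $g=1-m$ is an isometry, since
\[
 (m(x),m(x))=2E(m(x),m(x))=2(x,m(x)).
\]
It preserves $Q$, hence $\Phi$, and acts trivially on $P/Q$. The only nontrivial diagram automorphism, which occurs for $E_6$, acts nontrivially on $P/Q$. So $g\in W$, and $M=\Mov(g)$ is spanned by roots.
\end{proof}

\begin{prop}\label{prop_E}
One has $N_0(E_6)=5$ and $N_0(E_8)=14$.
\end{prop}

\begin{proof}
Number the nodes of $E_8$ so that $1,3,4,5,6,7,8$ is a path and $2\sim4$. The nodes $1,\dots,6$ form $E_6$. Take $S_+=\{1,4,6\}$ for $E_6$ and $S_+=\{1,4,6,8\}$ for $E_8$, and encode $\pi$ by the list of its values. For $E_6$, one has $d(523)=3$, and $d(\pi)=1$ for the five other bijections. For $E_8$, the $24$ determinants are:
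\[
\begin{array}{c|l}
 d(\pi)&\pi\\\hline
 1&2357,\ 2375,\ 2537,\ 2573,\ 2753,\ 3257,\ 3275,\\
  &3527,\ 3572,\ 3752,\ 5327,\ 5372,\ 7352,\ 7532\\
 3&2735,\ 3725,\ 5237,\ 5273,\ 5732,\ 7253,\ 7325,\ 7523\\
 5&5723,\ 7235
\end{array}
\]
The result follows from Proposition~\ref{prop_lag} and Lemma~\ref{lem_perm}.
\end{proof}

\section{The real Lyashko--Looijenga map}\label{sec_LL}

\subsection{Real systems of invariants}
Let $W$ be irreducible, and let $y_1,\dots,y_{n-1},x$ be basic homogeneous invariants of $W$, with $\deg x=h$. They define the quotient map $p:V_\C\to\C^{n-1}\times\C$. The image of the reflecting hyperplanes has a reduced equation $\Delta(y,x)$ which is monic of degree $n$ in $x$, see \cite{bessis15}. We say that the system of invariants is \emph{real} if $\Delta$ has real coefficients, and we assume this from now on. Its \emph{chambers} are the connected components of the set of $y\in\R^{n-1}$ such that $\Delta(y,\cdot)$ has $n$ distinct complex roots. Adding to $x$ a real polynomial in $y$ does not affect the chambers, so we may also assume that these roots have sum zero.

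The point $(0,1)$ is not on the discriminant. Fix a point $v_0$ above it, and define $c\in W$ by $cv_0=e^{2i\pi/h}v_0$. This is a Coxeter element.

\begin{lemm}\label{lem_lift}
Complex conjugation of the coordinates $(y,x)$ lifts to an involution $\kappa$ of $V_\C$ fixing $v_0$. One has $\kappa(v)=\zeta\sigma\bar v$, where $|\zeta|=1$ and $(\sigma,\sigma c)$ is a real pair.
\end{lemm}

\begin{proof}
Outside the discriminant, $p$ is the covering associated with the normal subgroup generated by the squares of the meridians \cite{brieskorn71}. Conjugation preserves this subgroup. So it has a unique lift $\kappa$ fixing $v_0$, which is an antiholomorphic involution of the complement of the hyperplanes and normalizes $W$. By uniqueness of path lifting, $\kappa$ commutes with positive scalars. Since $p$ is proper, $\kappa$ is locally bounded on $V_\C$ and extends to it. The extension is antiholomorphic and homogeneous of degree one, hence antilinear.

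Write $\kappa(v)=g\bar v$. The linear maps $g$ and $\bar g$ induce the same automorphism of $W$. By Schur's lemma, $g$ is a multiple of a real map, and this real map rescales the invariant scalar product. Thus $g=\zeta\sigma$ with $\sigma\in O(V)$, and $\kappa^2=1$ forces $|\zeta|=1$ and $\sigma^2=1$. Finally $\kappa c\kappa v_0=e^{-2i\pi/h}v_0=c^{-1}v_0$, so $\sigma c\sigma=c^{-1}$.
\end{proof}

The element $\sigma$ is defined up to sign, which has no effect on snakes.

\subsection{Fibres and factorizations}
The Lyashko--Looijenga map $\LL$ sends $y\in\C^{n-1}$ to the multiset of roots of $\Delta(y,\cdot)$. Let $\mathcal U$ be the set of $(y,x)$ where $x$ is real and larger than the moduli of these roots. It is contractible and stable under conjugation. Hence it has a unique lift to $V_\C$ through $v_0$, and this lift is stable under $\kappa$.

Let $X\subset\C$ be a set of $n$ points with sum zero, and $b$ a real number larger than their moduli. For $y\in\LL^{-1}(X)$, we lift the loops of $\{y\}\times(\C\setminus X)$ starting from the lift of $\mathcal U$. This defines a homomorphism
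\[
 \rho_y:\pi_1(\C\setminus X,b)\to W,
\]
where loops are composed from left to right. It sends the positively oriented circle of radius $b$ to $c$. A \emph{distinguished system} is a sequence of $n$ positive simple loops around the points of $X$, disjoint apart from $b$, whose product is this circle. We use the following theorem, due to Looijenga, Lyashko and Deligne in the simply laced case.

\begin{theo}[{\cite{looijenga74}, \cite[Sections~5--7]{bessis15}}]\label{thm_LL}
The map $\LL$ is a finite unramified covering over the space of sets of $n$ distinct points with sum zero. For any distinguished system $\ell_1,\dots,\ell_n$ of such a set $X$, the map $y\mapsto(\rho_y(\ell_1),\dots,\rho_y(\ell_n))$ is a bijection from $\LL^{-1}(X)$ to the set of factorizations of $c$ into $n$ reflections.
\end{theo}

Suppose that $\bar X=X$. Applying $\kappa$ to the lift of a loop $\ell$ gives $\rho_{\bar y}(\bar\ell)=\sigma\rho_y(\ell)\sigma$. Since $\rho_y$ determines $y$, a point $y\in\LL^{-1}(X)$ is real if and only if
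\begin{equation}\label{eq_real}
 \rho_y(\bar\ell)=\sigma\rho_y(\ell)\sigma\quad\text{for all loops }\ell.
\end{equation}

\begin{theo}\label{thm_chambers}
The chambers on which $\Delta(y,\cdot)$ has $r$ real roots are in bijection with the snakes of length $r$ for the real pair $(\sigma,\sigma c)$.
\end{theo}

\begin{proof}
Write $n=r+2k$. Let $\mathcal C$ be the space of sets $X=\bar X$ of $n$ points with sum zero, exactly $r$ of which are real. Up to real translations, $\mathcal C$ is the product of the contractible space of $r$ points on a line with the space of $k$ points in the lower half-plane. So it is connected, and its fundamental group is the braid group on $k$ strands.

Conjugation is a deck transformation of the covering $\LL^{-1}(\mathcal C)\to\mathcal C$, so its fixed set is a union of components. These components are the chambers under consideration. They correspond to the orbits of the braid group on the real points of one fibre.

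Choose $X$ with real points $x_1>\dots>x_r$, and a real number $b'<x_r$ larger than the real parts of the other points (take $b'=b$ if $r=0$). Let $\ell_i$ be the simple loop which reaches $x_i$ from below. Let $\eta$ be a path from $b$ to $b'$ passing just below $x_1,\dots,x_r$. The product $\lambda_i=\ell_1\cdots\ell_i$ is a symmetric loop around $x_1,\dots,x_i$, so that
\[
 \bar\lambda_i=\lambda_i^{-1},\qquad \lambda_r=\bar\eta\,\eta^{-1}.
\]
Let $m_1,\dots,m_k$ be a distinguished system based at $b'$ for the lower points of $X$, drawn in the lower half-plane to the left of $b'$. Then
\[
 \ell_1,\dots,\ell_r,\quad \eta\bar m_k^{-1}\eta^{-1},\dots,\eta\bar m_1^{-1}\eta^{-1},\quad \eta m_1\eta^{-1},\dots,\eta m_k\eta^{-1}
\]
is a distinguished system for $X$. Denote its image under $\rho_y$ by
\[
 t_1,\dots,t_r,\quad u'_k,\dots,u'_1,\quad u_1,\dots,u_k.
\]

The loops satisfying \eqref{eq_real} form a subgroup stable under complex conjugation. It is therefore enough to test the $\lambda_i$ and the $\eta m_j\eta^{-1}$. For $\lambda_i$, the condition is that $\sigma_i=\sigma t_1\cdots t_i$ be an involution. The complex conjugate of $\eta m_j\eta^{-1}$ is $\lambda_r\,\eta\bar m_j\eta^{-1}\,\lambda_r^{-1}$, so for this loop the condition becomes $u'_j=\sigma_ru_j\sigma_r$. Comparing with \eqref{eq_fact} and using Theorem~\ref{thm_LL}, we see that the real points of $\LL^{-1}(X)$ correspond to the snakes $(t_1,\dots,t_r;w)$ endowed with a minimal factorization $w=u_1\cdots u_k$.

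The generators of the braid group can be realized by half-twists of lower points, performed to the left of $b'$ together with their mirror images. They fix the $t_i$ and act on $(u_1,\dots,u_k)$ by Hurwitz moves. This action preserves $w$, and it is transitive on the minimal factorizations of $w$ because $w\le c$. The orbits are thus indexed by the snakes.
\end{proof}

\section{The chambers of simple singularities}\label{sec_numbers}

\subsection{Real forms}
Up to sign, and up to adding a nondegenerate quadratic form in new variables, the real simple singularities are
\[
 A_n:u^{n+1},\quad D_n^\pm:u^2v\pm v^{n-1},\quad E_6:u^3+v^4,\quad E_7:u^3+uv^3,\quad E_8:u^3+v^5.
\]
These two operations do not change the chambers. For $n$ odd they also identify $D_n^+$ with $D_n^-$.

Let $1,g_1,\dots,g_{n-1}$ be a monomial basis of the local algebra of $f$, and put $F_y=f+\sum y_ig_i$. Let $\Delta(y,x)$ be the monic polynomial in $x$ whose roots are the critical values of $F_y$, counted with multiplicity. By a theorem of Arnold and Brieskorn \cite{arnold72,brieskorn70}, the coordinates $(y,x)$ can be identified with basic invariants of the Coxeter group $W$ of the same name, in such a way that $\deg x=h$ and $\Delta$ is the discriminant. This system of invariants is real. When the critical values are distinct, a critical point is real if and only if its value is real. So Theorem~\ref{thm_chambers} applies, with $r$ the number of real critical points.

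\begin{lemm}\label{lem_type}
The number of chambers with $r$ real critical points is $N_r(W,\gamma)$, where $\gamma=\delta$ for $D_n^+$ with $n$ even, and $\gamma=1$ in all other cases.
\end{lemm}

\begin{proof}
Except for $D_n$ with $n$ even, the type of the real pair is $1$ or $1^*$, and both give the same numbers. So let $n$ be even, $\epsilon=\pm1$, and
\[
 F_y=u^2v+\epsilon v^{n-1}+y_1v^{n-2}+\dots+y_{n-2}v+2y_{n-1}u.
\]
The identification with invariants in the standard coordinates $\xi_1,\dots,\xi_n$ of $V$ is given by
\[
 v(F_y-x)=(uv+y_{n-1})^2+\epsilon\prod_{i=1}^n(v-\xi_i^2).
\]
Thus $y_1,\dots,y_{n-2},x$ are real symmetric polynomials in the $\xi_i^2$, while $y_{n-1}^2=-\epsilon(\xi_1\cdots\xi_n)^2$. For $\epsilon=-1$, conjugation of $(y,x)$ lifts to $\xi\mapsto\bar\xi$. For $\epsilon=1$, it lifts to $\xi\mapsto(\bar\xi_1,\dots,\bar\xi_{n-1},-\bar\xi_n)=\delta\bar\xi$. Two lifts differ by an element of $W$, and $-1\in W$, so the types are respectively $1$ and $\delta$.
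\end{proof}

Together with Theorem~\ref{thm_flags} this gives:

\begin{coro}\label{cor_M}
The number of chambers of M-morsifications of a real simple singularity is $\#\mathcal F(W)$, the number of $W$-orbits of complete flags. The only exception is $D_n^+$ with $n$ even, for which it is $\#\mathcal F(W)^\delta$.
\end{coro}

\subsection{Enumeration}
Let $C=\sum_k\sk_kq^{2k}$, so that $C=1+q^2C^2$. Denote by $b(j,k)$ the coefficient of $q^{2k}$ in $C^j$. Then $b(j,0)=1$, and for $k\ge1$ we have
\[
 b(j,k)=\frac j{j+2k}\binom{j+2k}k\quad(j\ge0),\qquad b(-1,k)=-\sk_{k-1}.
\]
The first case of the next theorem is known \cite{arnold91,barannikov}. We need it in the proof of the others.

\begin{theo}\label{thm_numbers}
Let $n=r+2k$. The number of chambers with $r$ real critical points is
\begin{enumerate}
\item $\sa_r\,b(r+1,k)$ for $A_n$,
\item $2\sa_{r+1}\,b(r,k)-(r+\theta)\,\sa_r\,b(r-1,k)$ for $D_n^\pm$, where $\theta=1$ if $n$ is odd, while for $n$ even $\theta=0$ for $D_n^-$ and $\theta=2$ for $D_n^+$,
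\item given by the following table in the exceptional types.
\end{enumerate}
\[
\begin{array}{c|rrrrr|r}
 &k=0&k=1&k=2&k=3&k=4&\text{total}\\\hline
 E_6&82&34&14&5&&135\\
 E_7&768&270&66&12&&1116\\
 E_8&4056&1278&276&56&14&5680
\end{array}
\]
In particular, the M-morsifications of $D_n^\pm$ form $2\sa_{n+1}-(n+\theta)\sa_n$ chambers.
\end{theo}

\begin{proof}
By Lemma~\ref{lem_type} we have to compute $\bN(W,\gamma)$. Theorem~\ref{thm_rec} gives its derivative with respect to $z$, and Section~\ref{sec_zero} gives its value at $z=0$. We put $Z=zqC$, and we use the identities $2\sA'=\sA^2+1$ and $\sA''=\sA\sA'$.

\smallskip
\noindent\textbf{Type $A$.} Let $\mathcal A=\sum_{n\ge0}\bN(A_n)q^n$. The automorphism $1^*$ of $A_n$ fixes a node only when $n=2m+1$. It then exchanges the two remaining copies of $A_m$, and $\Cat(A_m)=\sk_{m+1}$. Since $\sum_m\sk_{m+1}q^{2m}=C^2$, we get
\[
 \partial_z\mathcal A=\frac q2(\mathcal A^2+C^2),\qquad\mathcal A|_{z=0}=C.
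\]
The solution is $\mathcal A=C\,\sA(Z)$. Extracting the coefficient of $q^nz^r/r!$ gives (1).

\smallskip
\noindent\textbf{Type $D$.} With the conventions $D_2=A_1^2$ and $D_3=A_3$, put for $n\ge2$
\[
 P_n=\tfrac12\big(\bN(D_n)+\bN(D_n,\delta)\big),\qquad R_n=\tfrac12\big(\bN(D_n)-\bN(D_n,\delta)\big).
\]
Put also $P_0=R_0=1$ and $P_1=R_1=0$. Note that $R_n=0$ for $n$ odd. Removing a node of the fork leaves $A_{n-1}$, and these two nodes are not fixed by $\delta$. Removing another node leaves $D_j\times A_{n-1-j}$ with $2\le j\le n-1$. So \eqref{eq_rec} gives
\[
 P_n'=\sum_{j=0}^{n-1}P_j\,\bN(A_{n-1-j})\quad(n\ge2),\qquad
 R_n'=\sum_{j=0}^{n-1}R_j\,\bN(A_{n-1-j})\quad(n\ge2\text{ even}).
\]
For $n=2$ these relations are checked directly, from $\bN(D_2)=z^2$ and $\bN(D_2,\delta)=2$.

The odd part of $\mathcal A$ in $q$ is $C\tan Z$. The series $\mathcal P=\sum P_nq^n$ and $\mathcal R=\sum R_nq^n$ therefore satisfy
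\[
 \partial_z\mathcal P=q(\mathcal A\mathcal P-1),\qquad \partial_z\mathcal R=qC\tan(Z)\,\mathcal R.
\]
By Proposition~\ref{prop_AD}, their values at $z=0$ are $1+q^2C=2-C^{-1}$ and $1-q^2C=C^{-1}$. The solutions are
\[
 \mathcal P=2\sA'(Z)-C^{-1}\big(Z\sA'(Z)+\sA(Z)\big),\qquad\mathcal R=C^{-1}\sec Z.
\]
The coefficient of $q^nz^r/r!$ in $\mathcal P$ is $2\sa_{r+1}b(r,k)-(r+1)\sa_rb(r-1,k)$. In $\mathcal R$ it is $\sa_rb(r-1,k)$ for $n$ even. Adding and subtracting these gives (2).

\smallskip
\noindent\textbf{Type $E$.} For each maximal standard parabolic subgroup we list the numbers $N_{n-1},N_{n-3},\dots$, obtained from the previous cases and Proposition~\ref{prop_prod}.
\[
\begin{array}{l|rrr}
 \text{in }E_6&&&\\\hline
 D_5\ \text{(twice)}&26&14&4\\
 A_4A_1\ \text{(twice)}&25&9&2\\
 A_2^2A_1&30&6&1\\
 A_5&16&8&5\\
 (A_5,1^*)&16&8&5\\
 (A_2^2A_1,1^*)&0&0&5
\end{array}
\]
In the last two lines $1^*$ is the automorphism of $E_6$, which exchanges the two copies of $A_2$. By \eqref{eq_rec}, the half-sums of the columns, with multiplicities, are the numbers $N_6,N_4,N_2$ of $E_6$.
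\[
\begin{array}[t]{l|rrrr}
 \text{in }E_7&&&&\\\hline
 D_6&178&68&16&0\\
 A_6&61&25&9&5\\
 A_5A_1&96&32&10&0\\
 A_3A_2A_1&120&32&4&0\\
 A_4A_2&75&23&5&2\\
 D_5A_1&156&56&8&0\\
 E_6&82&34&14&5
\end{array}
\qquad
\begin{array}[t]{l|rrrr}
 \text{in }E_8&&&&\\\hline
 D_7&594&226&50&10\\
 A_7&272&96&28&14\\
 A_6A_1&427&125&27&5\\
 A_4A_2A_1&525&115&15&2\\
 A_4A_3&350&110&22&4\\
 D_5A_2&546&166&26&4\\
 E_6A_1&574&170&42&5\\
 E_7&768&270&66&12
\end{array}
\]
For $E_7$ and $E_8$ we have $1^*=1$, so the numbers $N_r$ with $r\ge1$ are the sums of the columns. The values for $r=0$ come from Proposition~\ref{prop_E}.
\end{proof}

For example, $D_4^-$ has $12+6=18$ chambers and $D_4^+$ has $2+4+2=8$. For $k=0$ and $\gamma=1$, Theorem~\ref{thm_numbers} agrees with the values of $\#\mathcal F(W)$ found in \cite{josuat}, as Corollary~\ref{cor_M} requires.

\end{document}
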